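\documentclass[11pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\POS}{\mathrm{POS}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{The nonlinear Dvoretzky problem for the Hamming cube}
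\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\alpha\geq2$, and let $2^{N(1-\gamma)}$ be the size of the largest subset of the Hamming cube $Q_N$ that embeds with distortion $\alpha$ into a given kind of space. We estimate $\gamma$ for three kinds of target.

For Hilbert space, and for spaces of non-negative Alexandrov curvature, we prove that $\gamma=\Theta(\alpha^{-2}\log\alpha)$ whenever $N\gtrsim\alpha^2$. This closes the gap in a theorem of Bartal--Linial--Mendel--Naor and shows that error-correcting codes are optimal.

For spaces of non-positive curvature we prove that $\gamma=\Omega(\alpha^{-2}/\log\alpha)$. The exponent $2$ is sharp. The previous bound, due to Karamanlis--Kravaris, was $\Omega(\alpha^{-4})$.

For spaces of BMW type or Enflo type $p\in(1,2]$ we prove that $\gamma\geq\alpha^{-p/(p-1)-o(1)}$. This determines the exponent for every infinite-dimensional Banach space.
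\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The nonlinear Dvoretzky problem of Bourgain--Figiel--Milman \cite{BFM} asks for large subsets of a finite metric space that embed well into Hilbert space. A basic example of a space that embeds badly is the Hamming cube $Q_N=\{0,1\}^N$, whose Euclidean distortion is $\sqrt N$ by a theorem of Enflo \cite{Enf}. Enflo's proof uses every vertex of the cube, and deleting vertices does help: a code with minimum distance $r$ has Euclidean distortion at most $\sqrt{N/r}$. This paper is about the following question. \textbf{Can a subset of the cube embed substantially better than a code of the same size?}

For a class $\Mcal$ of metric spaces, let $R_{\Mcal}(Q_N,\alpha)$ be the largest size of a set $\D\subset Q_N$ with $c_M(\D)\leq\alpha$ for some $M\in\Mcal$. Here $c_M(\D)$ is the infimal bi-Lipschitz distortion of a map $\D\to M$ (see Section~\ref{sec:notation} for notation). \textbf{We define $\gamma_{\Mcal}(N,\alpha)$} by
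\[
R_{\Mcal}(Q_N,\alpha)=2^{N(1-\gamma_{\Mcal}(N,\alpha))}.
\]
Write $\POS$ and $\CAT$ for the spaces of non-negative and of non-positive Alexandrov curvature. Hilbert space belongs to both classes. For $\alpha\geq 2$ and $N$ large in terms of $\alpha$, the known bounds are
\begin{equation}\label{eq:known}
\frac1{\alpha^2}\lesssim\gamma_{\POS}(N,\alpha)\leq\gamma_{\ell_2}(N,\alpha)\lesssim\frac{\log\alpha}{\alpha^2},
\qquad\qquad
\frac1{\alpha^4}\lesssim\gamma_{\CAT}(N,\alpha)\lesssim\frac{\log\alpha}{\alpha^2}.
\end{equation}
The bounds for $\ell_2$ are due to Bartal--Linial--Mendel--Naor \cite[Theorem 1.10]{BLMN}, and they extend to $\POS$ by a theorem of Ohta \cite{Oht}. Naor asked for a counterpart in non-positive curvature, and Karamanlis--Kravaris \cite{KK} answered with the bound $\alpha^{-4}$, valid for $N\gtrsim\alpha^6$. We close the first gap in \eqref{eq:known} and find the correct exponent in the second.

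\begin{theorem}[Main theorem]\label{thm:main}
There are universal constants $c,C>0$ such that for every $\alpha\geq2$,
\begin{align}
c\,\frac{\log\alpha}{\alpha^2}\leq\gamma_{\POS}(N,\alpha)\leq\gamma_{\ell_2}(N,\alpha)&\leq C\,\frac{\log\alpha}{\alpha^2}
&&\text{for all }N\geq C\alpha^2,\label{eq:mainPOS}\\
\frac{c}{\alpha^2\log\alpha}\leq\gamma_{\CAT}(N,\alpha)&\leq C\,\frac{\log\alpha}{\alpha^2}
&&\text{for all }N\geq C\alpha^2\log\alpha.\label{eq:mainCAT}
\end{align}
\end{theorem}

The range of $N$ in \eqref{eq:mainPOS} is optimal up to the constant, since the whole cube embeds when $N\leq\alpha^2$. In \eqref{eq:mainCAT} a factor $\log^2\alpha$ remains between the two sides; see Section~\ref{sec:questions}. The new content is in the lower bounds on $\gamma$, that is, the upper bounds on the size of $\D$. They follow from the more general theorems below.

\subsection{Codes are optimal for targets with Markov type}
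Let $1<p\leq2$. Following Ball \cite{Bal}, a metric space $(M,d)$ has \textbf{Markov type $p$} with constant $T$ if
\begin{equation}\label{eq:markovtype}
\E\, d(f(X_n),f(X_0))^p\leq T^p\,n\;\E\, d(f(X_1),f(X_0))^p
\end{equation}
for every stationary reversible Markov chain $(X_n)_{n\geq0}$ on a finite set, every map $f$ from that set to $M$, and every $n$.

\begin{theorem}[Large subsets of the cube and Markov type]\label{thm:markov}
There is a universal constant $c_1>0$ with the following property. Let $M$ have Markov type $p\in(1,2]$ with constant $T$, and let $1\leq r\leq N$.
\\\textbf{If} $\D\subset Q_N$ has density at least $(r/eN)^r$, \textbf{then}
\[
c_M(\D)\geq\frac{c_1}{T}\Bigl(\frac Nr\Bigr)^{1-1/p}.
\]
\end{theorem}

The Gilbert--Varshamov code of distance $r$ meets this density condition and embeds into $\ell_p$ with distortion at most $(N/r)^{1-1/p}$. So the theorem is sharp for all $p$, $r$ and $N$. In Hilbert space, the bound of \cite{BLMN} gives the same conclusion only for density at least $e^{-O(r)}$. For example, taking $r$ constant shows that Enflo's bound $\Omega(\sqrt N)$ holds for all sets of density $N^{-O(1)}$, and not only for sets of constant density.

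\subsection{Targets of non-positive curvature}
A $\CAT$ space need not have any nontrivial Markov type \cite{Gro,Kon}, so Theorem~\ref{thm:markov} does not apply. The only property of these spaces that we use is the \textbf{quadrilateral inequality}
\begin{equation}\label{eq:quad}
d(y_1,y_3)^2+d(y_2,y_4)^2\leq d(y_1,y_2)^2+d(y_2,y_3)^2+d(y_3,y_4)^2+d(y_4,y_1)^2,
\end{equation}
which holds for any four points of a $\CAT$ space (see \cite{BN}).

\begin{theorem}[Large subsets of the cube and non-positive curvature]\label{thm:cat}
There is a universal constant $c_2>0$ with the following property. Let $M$ be a metric space satisfying \eqref{eq:quad}, and let $2\leq k\leq N$.
\\\textbf{If} $\D\subset Q_N$ has density at least $e^{-N/k}$, \textbf{then}
\[
c_M(\D)\geq c_2\sqrt{k/\ln k}.
\]
\end{theorem}

The method of \cite{KK} finds in such a set a bi-Lipschitz cube of dimension about $\sqrt k$, which gives distortion about $k^{1/4}$. We do not look for a large cube. We build a distribution of rectangles in $\D$ at each dyadic scale, in such a way that the sides at one scale have exactly the same law as the diagonals at the next.

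\subsection{Targets with BMW type, and Banach spaces}
A metric space $M$ has \textbf{BMW type $p$} with constant $T$ \cite{BMW} if, for every $m$ and every $g:Q_m\to M$,
\[
\E\, d(g(\omega),g(\bar\omega))^2\leq T^2m^{2/p-1}\sum_{i=1}^m\E\, d(g(\omega),g(\omega\oplus e_i))^2,
\]
where $\omega\in Q_m$ is uniform and $\bar\omega$ is its antipode. \textbf{Enflo type $p$} is defined in the same way, with $p$-th powers in place of squares and with $T^p$ in place of $T^2m^{2/p-1}$.

\begin{theorem}[Large subsets of the cube and BMW type]\label{thm:bmw}
Let $M$ have BMW type or Enflo type $p\in(1,2]$ with constant $T$, and let $2\leq k\leq N$.
\\\textbf{If} $\D\subset Q_N$ has density at least $e^{-N/k}$, \textbf{then}
\[
c_M(\D)\geq\frac{k^{1-1/p}}{240\,(21T)^{\sqrt{\ln k}}}.
\]
\end{theorem}

The exponent $1-1/p$ is twice that of \cite[Theorem 1.4]{KK}, and codes show that it cannot be improved. For Banach spaces we obtain the following picture.

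\begin{corollary}[Banach space targets]\label{cor:banach}
\;\\(1) Let $1<p<\infty$ and $q=\max\{2,p/(p-1)\}$. For all $\alpha\geq2$ and $N\geq C_p\alpha^q$,
\[
\gamma_{L_p}(N,\alpha)\asymp_p\alpha^{-q}\log\alpha.
\]
(2) Let $E$ be an infinite-dimensional Banach space whose supremal Rademacher type is $p>1$, and let $q=p/(p-1)$. For every $\varepsilon>0$, all sufficiently large $\alpha$ and all $N\geq\alpha^{q+\varepsilon}$,
\[
\alpha^{-q-\varepsilon}\leq\gamma_E(N,\alpha)\leq\alpha^{-q+\varepsilon}.
\]
\end{corollary}

If the supremal type is $1$, the whole cube embeds almost isometrically \cite{MP}. Part (2) includes spaces to which Markov type does not apply: there are nonreflexive spaces of type $2$ \cite{Jam}, while according to the recent preprint \cite{OAI} nontrivial Markov type forces superreflexivity. We do not use these last two results.

\subsection{Paper Organization}
Section~\ref{sec:notation} collects notation and standard facts. Sections~\ref{sec:markov}, \ref{sec:cat} and \ref{sec:bmw} prove Theorems~\ref{thm:markov}, \ref{thm:cat} and \ref{thm:bmw}, and can be read independently. Section~\ref{sec:codes} recalls the construction from codes and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:banach}. Open questions are in Section~\ref{sec:questions}.

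\section{\textbf{General notation and conventions}}\label{sec:notation}

We write $\|\cdot\|$ for the $\ell_1$ norm, so that $\|x-y\|$ is the Hamming distance on $Q_N$. For $x\in Q_N$ and a vector $u$ of non-negative integers, $x\oplus u\in Q_N$ is $x+u$ reduced modulo $2$. The standard basis vectors are $e_1,e_2,\dots$, and $\one_S$ is the indicator of $S$. The uniform probability measure on a cube is $\mu$, and $\mu(\D)$ is the \textbf{density} of $\D$. The symbols $\log$ and $\ln$ denote logarithms in base $2$ and base $e$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on their subscripts. The parameters $r$ and $k$ need not be integers.

A map $f:\D\to(M,d)$ has \textbf{distortion} at most $\alpha$, where $\alpha\geq1$, if after multiplying $d$ by a positive constant we have
\begin{equation}\label{eq:f}
\|x-y\|\leq d(f(x),f(y))\leq\alpha\|x-y\|\qquad\text{for all }x,y\in\D.
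\end{equation}
All our hypotheses on $M$ are invariant under rescaling. So to bound $c_M(\D)$ from below, we assume \eqref{eq:f} and bound $\alpha$. Type constants always satisfy $T\geq1$.

For probability measures on a countable set, $\KL(\nu\,\|\,\sigma)=\sum_z\nu(z)\ln(\nu(z)/\sigma(z))\geq 0$ is the relative entropy. Inside $\KL$, a random variable stands for its law. We use the following standard facts (see \cite{CT}).

\begin{fact}[Relative entropy]\label{fact:entropy}
\;\\(a) Applying the same Markov kernel to $\nu$ and $\sigma$ does not increase $\KL(\nu\,\|\,\sigma)$.
\\(b) For every event $G$ we have $|\nu(G)-\sigma(G)|\leq\sqrt{\KL(\nu\,\|\,\sigma)/2}$.
\\(c) If $\sigma(G)\leq\varepsilon<1$, then $\nu(G)\leq(\KL(\nu\,\|\,\sigma)+1)/\ln(1/\varepsilon)$.
\\(d) For random variables $X,A,B$ and probability measures $\sigma,\pi$,
\[
\KL\bigl((X,A)\,\|\,\sigma\otimes\pi\bigr)+\KL\bigl((X,B)\,\|\,\sigma\otimes\pi\bigr)
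\leq\KL\bigl((X,A,B)\,\|\,\sigma\otimes\pi\otimes\pi\bigr)+\KL(X\,\|\,\sigma).
\]
\end{fact}

Part (b) is Pinsker's inequality, and (c) follows by applying (a) to the map $\one_G$. The difference between the two sides of (d) is the conditional mutual information of $A$ and $B$ given $X$.

\begin{fact}[Concentration of measure \cite{McD}]\label{fact:conc}
If $\varphi:Q_n\to\mathbb R$ is $\lambda$-Lipschitz and $h>0$, then each of the events $\{\varphi\geq\E\varphi+\lambda h\}$ and $\{\varphi\leq\E\varphi-\lambda h\}$ has measure at most $e^{-2h^2/n}$.
\end{fact}

\section{\textbf{Upper bound for Markov type (via a walk with two step lengths)}}\label{sec:markov}

As in \cite{BLMN}, we apply \eqref{eq:markovtype} to a random walk that stays in $\D$. The task is to find a walk with short steps which moves at linear speed. To gain the logarithm, the steps must be shorter than $\ln(1/\mu(\D))$ by a logarithmic factor. Throughout this section $\kappa=10^{-4}$.

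\begin{proposition}[A fast walk with short steps]\label{prop:walk}
There is a universal constant $t_0>0$ such that the following holds for $1/N\leq t\leq t_0$.
\\\textbf{If} $\D\subset Q_N$ satisfies
\begin{equation}\label{eq:L}
L:=\ln\frac1{\mu(\D)}\leq\frac{tN}{100}\ln\frac1t,
\end{equation}
\textbf{then} there is a stationary reversible Markov chain $(X_n)_{n\geq0}$ on $\D$ with
\[
\E\|X_1-X_0\|^2\leq(4tN)^2\qquad\text{and}\qquad\E\|X_n-X_0\|\geq\kappa N\quad\text{for }n=\lceil1/(\kappa t)\rceil.
\]
\end{proposition}

One step of the walk adds noise to the current point and then resamples a point of $\D$ from the posterior distribution. Chains of this form are standard; see for instance \cite{CE}. We use noise rate $t$ for most steps, and with probability $\sqrt t$ we use the larger rate $s=t^{3/4}$. The long steps are rare enough to cost only a constant factor.

If the walk seldom changed the $i$-th coordinate, some function close to $x\mapsto x_i$ would be almost invariant under both kinds of step. Invariance under the short steps makes this function insensitive to flipping the $i$-th bit. Invariance under the long steps carries this insensitivity over to noise rate $s$. But at that rate, flipping the $i$-th bit barely changes the distribution, so a function close to $x_i$ must respond to the flip. This contradiction is Lemma~\ref{lem:key}, the main step of the proof.

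\subsection{Noise and resampling}
Let $X$ be uniform on $\D$. For $0<u<1/2$ let $Z_u=X\oplus\xi_u$, where the coordinates of $\xi_u$ are Bernoulli$(u)$ variables, independent of each other and of $X$. For $u<v<1/2$ we may realize $Z_v$ as $Z_u\oplus\xi'$, where $\xi'$ is independent noise of rate $(v-u)/(1-2u)$. The quantity
\[
I_i(u):=\KL(Z_u\oplus e_i\,\|\,Z_u)
\]
measures how well a flip of the $i$-th bit can be detected at noise rate $u$. The next lemma is the usual entropy production estimate.

\begin{lemma}\label{lem:fisher}
For every $0<u<1/2$ we have $\sum_{i=1}^NI_i(u)\leq L/u$.
\end{lemma}

\begin{proof}
Let $\nu_u$ be the law of $Z_u$, and let $H(u)=-\sum_z\nu_u(z)\ln\nu_u(z)$. Differentiating the law of $\xi_u$ one coordinate at a time gives
\[
\partial_u\nu_u(z)=\frac1{1-2u}\sum_i\bigl(\nu_u(z\oplus e_i)-\nu_u(z)\bigr).
\]
Hence
\[
H'(u)=\frac1{1-2u}\sum_i\sum_z\bigl(\nu_u(z)-\nu_u(z\oplus e_i)\bigr)\ln\nu_u(z)=\frac1{1-2u}\sum_iI_i(u).
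\]
Each $I_i$ is non-increasing by Fact~\ref{fact:entropy}(a). Therefore $u\sum_iI_i(u)\leq H(u)-H(0)\leq N\ln2-\ln|\D|=L$.
\end{proof}

Let $P_u$ be the following Markov kernel on $\D$: from $x$, put $z=x\oplus\xi_u$, and move to a point drawn from the law of $X$ given $Z_u=z$. For $g:\D\to\mathbb R$ define $g_u:Q_N\to\mathbb R$ by
\[
g_u(z):=\E[g(X)\mid Z_u=z].
\]
With the inner product $\langle g,h\rangle=\E\, g(X)h(X)$ we have $\langle g,P_uh\rangle=\E\, g_u(Z_u)h_u(Z_u)$. So $P_u$ is reversible with respect to the uniform measure on $\D$, its spectrum lies in $[0,1]$, and its Dirichlet form is
\[
\Ecal_u(g):=\langle g,g-P_ug\rangle=\E\bigl(g(X)-g_u(Z_u)\bigr)^2.
\]

\subsection{Functions close to a coordinate are not almost invariant}
Assume \eqref{eq:L} and set $s=t^{3/4}$. Call a coordinate $i$ \textbf{good} if
\[
I_i(t)\leq\frac1{25}\ln\frac1t\qquad\text{and}\qquad I_i(s)\leq\frac{t^{1/4}}{25}\ln\frac1t.
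\]
By Lemma~\ref{lem:fisher}, each condition fails for at most $N/4$ coordinates. So at least $N/2$ coordinates are good. Write $\chi_i(x)=x_i$.

\begin{lemma}\label{lem:key}
Let $t$ be smaller than a suitable universal constant, let $i$ be good, and let $g:\D\to\mathbb R$.
\\\textbf{If} $\Ecal_t(g)\leq\kappa t$ and $\Ecal_s(g)\leq\sqrt t$, \textbf{then} $\E\bigl(g(X)-\chi_i(X)\bigr)^2>\kappa$.
\end{lemma}

\begin{proof}
Suppose that $\E(g(X)-\chi_i(X))^2\leq\kappa$. Put $Z=Z_t$ and $Y=Z_s=Z\oplus\xi'$, with $\xi'$ independent of $(X,Z)$. We show that, with positive probability, consecutive terms of the list
\[
\chi_i(X),\qquad g(X),\qquad g_t(Z\oplus e_i),\qquad g_s(Y\oplus e_i),\qquad\chi_i(Y\oplus e_i)
\]
are all close, while the first and last terms differ by $1$. Below, $o(1)$ denotes a quantity that depends only on $t$ and tends to $0$ with $t$. By Markov's inequality,
\begin{equation}\label{eq:link1}
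\Prob\bigl(|\chi_i(X)-g(X)|>0.1\bigr)\leq100\kappa=0.01.
\end{equation}

\textbf{Step 1: The short steps.}
For each $z$ we have $\Prob(\xi_t\oplus e_i=z)\leq t^{-1}\Prob(\xi_t=z)$. So the law of $(X,Z\oplus e_i)$ is pointwise at most $t^{-1}$ times the law of $(X,Z)$. It follows that $\E(g(X)-g_t(Z\oplus e_i))^2\leq\Ecal_t(g)/t\leq\kappa$, and
\begin{equation}\label{eq:link2}
\Prob\bigl(|g(X)-g_t(Z\oplus e_i)|>0.1\bigr)\leq0.01.
\end{equation}

\textbf{Step 2: From rate $t$ to rate $s$.}
We have $g_t(Z)-g_s(Y)=\E[g(X)-g_s(Y)\mid Z,Y]$. By Jensen's inequality, $\E(g_t(Z)-g_s(Y))^2\leq\Ecal_s(g)\leq\sqrt t$, so
\[
\Prob\bigl(|g_t(Z)-g_s(Y)|>0.1\bigr)\leq100\sqrt t.
\]
The pairs $(Z\oplus e_i,Y\oplus e_i)$ and $(Z,Y)$ arise from $Z\oplus e_i$ and $Z$ through the same kernel $z\mapsto(z,z\oplus\xi')$. So the relative entropy of the first pair with respect to the second is at most $I_i(t)$. Fact~\ref{fact:entropy}(c) now gives
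\begin{equation}\label{eq:link3}
\Prob\bigl(|g_t(Z\oplus e_i)-g_s(Y\oplus e_i)|>0.1\bigr)\leq\frac{\frac1{25}\ln\frac1t+1}{\frac12\ln\frac1t-\ln100}=0.08+o(1).
\end{equation}
This is the step that absorbs the factor $\ln(1/t)$ in \eqref{eq:L}.

\textbf{Step 3: At rate $s$ the flip cannot be detected.}
Let $G=\{y\in Q_N:|g_s(y)-\chi_i(y)|>0.2\}$. If $Y\in G$, then $|g_s(Y)-g(X)|>0.1$, or $|g(X)-\chi_i(X)|>0.1$, or $\chi_i(X)\neq\chi_i(Y)$. Hence $\Prob(Y\in G)\leq100\sqrt t+0.01+s$. By Fact~\ref{fact:entropy}(b),
\begin{equation}\label{eq:link4}
\Prob\bigl(|g_s(Y\oplus e_i)-\chi_i(Y\oplus e_i)|>0.2\bigr)\leq\Prob(Y\in G)+\sqrt{I_i(s)/2}\leq0.01+o(1).
\end{equation}

\textbf{Step 4: The contradiction.}
The four events in \eqref{eq:link1}--\eqref{eq:link4}, together with the event $\chi_i(X)\neq\chi_i(Y)$, have total probability at most $0.11+o(1)$. For small $t$ there is an outcome that avoids all five. For this outcome,
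\[
1=|\chi_i(X)-\chi_i(Y\oplus e_i)|\leq0.1+0.1+0.1+0.2,
\]
which is false.
\end{proof}

\subsection{The walk and its speed}

\begin{proof}[Proof of Proposition~\ref{prop:walk}]
Choose $t_0\leq1/(200e)$ so that Lemma~\ref{lem:key} applies to all $t\leq t_0$. Let $(X_n)$ be the chain with $X_0$ uniform on $\D$ and with kernel
\[
P:=(1-\sqrt t)\,P_t+\sqrt t\,P_s.
\]
It is stationary and reversible, and the spectrum of $P$ lies in $[0,1]$.

\textbf{Step 1: The steps are short.}
Consider a step $X\to Z_u\to X'$ of $P_u$, where $uN\geq1$. Both $\|X-Z_u\|$ and $\|X'-Z_u\|$ have the Binomial$(N,u)$ distribution, so $\E\|X-X'\|^2\leq4(uN+u^2N^2)\leq8u^2N^2$. Since $\sqrt t\,s^2=t^2$, we get $\E\|X_1-X_0\|^2\leq16t^2N^2$.

\textbf{Step 2: The walk goes far.}
Let $i$ be good and put $g=P^n\chi_i$. We have $\langle\chi_i,\chi_i\rangle\leq1$, and $\lambda^{2n}(1-\lambda)\leq1/(2n)$ for $\lambda\in[0,1]$. By the spectral theorem,
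\[
(1-\sqrt t)\,\Ecal_t(g)+\sqrt t\,\Ecal_s(g)=\langle g,g-Pg\rangle\leq\frac1{2n}\leq\frac{\kappa t}2.
\]
So $g$ satisfies both hypotheses of Lemma~\ref{lem:key}. Using $(1-\lambda^n)^2\leq1-\lambda^n$ on $[0,1]$, we obtain
\[
\kappa<\langle\chi_i-P^n\chi_i,\chi_i-P^n\chi_i\rangle\leq\langle\chi_i,\chi_i-P^n\chi_i\rangle=\tfrac12\,\Prob\bigl(\chi_i(X_n)\neq\chi_i(X_0)\bigr).
\]
Summing over the good coordinates gives $\E\|X_n-X_0\|\geq\kappa N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:markov}]
Put $t=200r/N$. If $t>t_0$, then $N/r<200/t_0$, and the claim holds for $c_1\leq t_0/200$ because $c_M(\D)\geq1$. So assume $t\leq t_0$. Since $t_0\leq1/(200e)$,
\[
\ln\frac1{\mu(\D)}\leq r\ln\frac{eN}r=\frac{tN}{200}\ln\frac{200e}t\leq\frac{tN}{100}\ln\frac1t.
\]
Take the chain of Proposition~\ref{prop:walk} and a map $f$ satisfying \eqref{eq:f}. By \eqref{eq:markovtype} and Jensen's inequality,
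\[
\kappa N\leq\bigl(\E\, d(f(X_n),f(X_0))^p\bigr)^{1/p}\leq Tn^{1/p}\alpha\bigl(\E\|X_1-X_0\|^2\bigr)^{1/2}\leq T\Bigl(\frac2{\kappa t}\Bigr)^{1/p}\alpha\cdot4tN.
\]
Therefore $T\alpha\geq\frac{\kappa^2}8\,t^{-(1-1/p)}\geq\frac{\kappa^2}{1600}(N/r)^{1-1/p}$.
\end{proof}

\section{\textbf{Upper bound for non-positive curvature (via random rectangles)}}\label{sec:cat}

Enflo's argument \cite{Enf} repeatedly uses \eqref{eq:quad} to pass from diagonals to sides. We carry it out inside $\D$. Start with a random pair of points of $\D$, viewed as a diagonal of a face of the cube. Draw a second diagonal of the same face, conditionally independently of the first. The four endpoints form a rectangle in $\D$, and a side of this rectangle is a new random pair of about half the length.

The process stalls if the two diagonals tend to coincide. To exclude this, we track the relative entropy of the pair with respect to independent noise. Taking two copies can double the relative entropy, and repeated doubling would only give distortion $k^{1/4}$ again. The key point is that the two sides at a vertex share this cost equally. As a result, the relative entropy of one side exceeds that of the diagonal by an additive term only. Conditionally independent copies are the familiar entropy form of the Cauchy--Schwarz inequality, used for example in \cite{Tao,Sze}.

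\subsection{Splitting a random pair}
It is convenient to let a coordinate be flipped several times. Let $\pi_t$ be the law on $\mathbb Z_{\geq0}^N$ with independent Poisson$(t)$ coordinates.

\begin{definition}
A \textbf{pair at scale $t$} is a random element $(X,U)$ of $\D\times\mathbb Z_{\geq0}^N$ that has a bounded density with respect to $\mu\otimes\pi_t$ and has the same law as $(X\oplus U,U)$. For such a pair we write
\[
K(X,U):=\KL\bigl((X,U)\,\|\,\mu\otimes\pi_t\bigr).
\]
\end{definition}

Note that both endpoints $X$ and $X\oplus U$ of a pair lie in $\D$.

\begin{lemma}[The inductive step]\label{lem:split}
\textbf{If} $(X,U)$ is a pair at scale $t$, \textbf{then} on a suitable probability space we can write $U=A+B$ with $A,B\in\mathbb Z_{\geq0}^N$ so that:
\\(i) $(X\oplus A,U)$ has the same law as $(X,U)$;
\\(ii) $(X,A)$, $(X\oplus B,A)$, $(X,B)$ and $(X\oplus A,B)$ are pairs at scale $t/2$, all with the same law;
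\\(iii) $2K(X,A)\leq2K(X,U)+\KL(X\,\|\,\mu)-\KL(U\,\|\,\pi_t)$.
\end{lemma}

\begin{proof}
Let $w$ be the density of $(X,U)$, so that $w(x\oplus u,u)=w(x,u)$. Let $W(x,u)$ be the average of $w(y,u)$ over all $y$ in the face
\[
\Fcal(x,u):=\{y\in Q_N:y_i=x_i\text{ whenever }u_i=0\}.
\]

\textbf{Step 1: Construction.}
Let $\tau=\mu\otimes\pi_{t/2}\otimes\pi_{t/2}$. For a point $(x,a,b)$ write $u=a+b$ and define
\[
\rho(x,a,b):=\frac{w(x,u)\,w(x\oplus a,u)}{W(x,u)}.
\]
If $W(x,u)=0$, then $w(x,u)=0$ and we set $\rho=0$. Since $x\oplus a\in\Fcal(x,u)$, we have $\rho(x,a,b)\leq2^Nw(x,u)$, so $\rho$ is bounded.

Under $\tau$, the law of $(x,u)$ is $\mu\otimes\pi_t$. Given $(x,u)$, the coordinates $a_i$ are independent Binomial$(u_i,1/2)$ variables, and the parity of $a_i$ is uniform whenever $u_i\geq1$. Thus $x\oplus a$ is conditionally uniform on $\Fcal(x,u)$, and $\E_\tau[\rho\mid x,u]=w(x,u)$. So $\rho$ is a probability density. Let $(X,A,B)$ have density $\rho$ with respect to $\tau$. Then $(X,A+B)$ has density $w$, as required.

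\textbf{Step 2: Symmetries.}
The map $(x,a,b)\mapsto(x\oplus a,a,b)$ preserves $\tau$. It also preserves $\rho$, because it exchanges the two factors in the numerator and does not change the face. The map $(x,a,b)\mapsto(x,b,a)$ preserves $\tau$ and $\rho$ as well, because
\[
w(x\oplus b,u)=w(x\oplus b\oplus u,u)=w(x\oplus a,u).
\]
Composing these maps shows that $(x,a,b)\mapsto(x\oplus b,a,b)$ also preserves the law of $(X,A,B)$. These three symmetries, together with the boundedness of $\rho$, give (i) and (ii).

\textbf{Step 3: Entropy.}
All the densities are bounded, so the expectations below are finite. By (i),
\[
\KL\bigl((X,A,B)\,\|\,\tau\bigr)=\E\ln\rho(X,A,B)=2K(X,U)-\E\ln W(X,U).
\]
For fixed $u$, the function $W$ is obtained by averaging $w$ over the cells of a partition of $Q_N$. Hence
\[
\E\ln W(X,U)=\int W\ln W\,d(\mu\otimes\pi_t)\geq\KL(U\,\|\,\pi_t).
\]
The last step is Jensen's inequality, since the average of $W(x,u)$ over $x$ is the density of $U$. Finally, by (ii) and Fact~\ref{fact:entropy}(d),
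\[
2K(X,A)\leq\KL\bigl((X,A,B)\,\|\,\tau\bigr)+\KL(X\,\|\,\mu).
\]
The last three displays give (iii).
\end{proof}

\subsection{Iterating the quadrilateral inequality}
The negative term in (iii) will pay for the rare pairs that are much longer than their scale.

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
By taking $c_2$ small we may assume $k\geq64$. Put $r=N/k\geq1$ and $J=\lceil\log k\rceil$, and let $f$ satisfy \eqref{eq:f}.

\textbf{Step 1: The first pair.}
Let $(X_0,U_0)$ have the law $\mu\otimes\pi_1$ conditioned on the event $\{x\in\D,\ x\oplus u\in\D\}$. To bound the probability of this event, write $u=a+b$ with $a,b$ independent of law $\pi_{1/2}$, and put $z=x\oplus a$. Then $z$ is uniform and independent of $(a,b)$, and the event says that $z\oplus a$ and $z\oplus b$ lie in $\D$. Its probability is therefore
\[
\E_z\bigl[\Prob_a(z\oplus a\in\D)^2\bigr]\geq\mu(\D)^2\geq e^{-2r}.
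\]
So $(X_0,U_0)$ is a pair at scale $1$ with density at most $e^{2r}$. In particular, $\KL(X_0\,\|\,\mu)\leq K(X_0,U_0)\leq2r$.

\textbf{Step 2: The later pairs are rarely long.}
Given the pair $(X_j,U_j)$ at scale $2^{-j}$, apply Lemma~\ref{lem:split} and let $(X_{j+1},U_{j+1})$ have the common law in (ii). Every $X_j$ has the law of $X_0$. Put
\[
K_j=K(X_j,U_j),\qquad V_j=\KL(U_j\,\|\,\pi_{2^{-j}}),\qquad n_j=2^{-j}N.
\]
By (iii), $V_j\leq2K_j-2K_{j+1}+2r$. Summing over $j$ and using $K_{J+1}\geq0$, we get
\begin{equation}\label{eq:sumV}
\sum_{j=0}^JV_j\leq2r(J+3).
\end{equation}
Under $\pi_{2^{-j}}$ the length $\|u\|$ is Poisson with mean $n_j$. By the Chernoff bound it exceeds $2n_j$ with probability at most $(e/4)^{n_j}\leq e^{-n_j/3}$. So Fact~\ref{fact:entropy}(c) gives
\begin{equation}\label{eq:long}
\Prob\bigl(\|U_j\|>2n_j\bigr)\leq\frac{3(V_j+1)}{n_j}.
\end{equation}

\textbf{Step 3: From diagonals to sides.}
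Define the truncated energy
\[
E_j:=\E\Bigl[d\bigl(f(X_j),f(X_j\oplus U_j)\bigr)^2\,\one_{\{\|U_j\|\leq2n_j\}}\Bigr].
\]
Let $(X,A,B)$ be the splitting of $(X_j,U_j)$. Apply \eqref{eq:quad} to the images under $f$ of
\[
X,\qquad X\oplus A,\qquad X\oplus A\oplus B,\qquad X\oplus B,
\]
multiply by the indicator of $\{\|A+B\|\leq2n_j\}$, and take expectations. By (i), each diagonal contributes exactly $E_j$.

The four sides are the four pairs in (ii). On the event in question, $\|A\|$ and $\|B\|$ are at most $4n_{j+1}$. By \eqref{eq:f} and \eqref{eq:long}, each side therefore contributes at most
\[
E_{j+1}+\alpha^2(4n_{j+1})^2\,\Prob\bigl(\|U_{j+1}\|>2n_{j+1}\bigr)\leq E_{j+1}+48\alpha^2n_{j+1}(V_{j+1}+1).
\]
There are two diagonals and four sides, so
\[
2^jE_j\leq2^{j+1}E_{j+1}+48\alpha^2N(V_{j+1}+1).
\]
At the last scale, $2^JE_J\leq2^J\alpha^2(2n_J)^2\leq4\alpha^2Nr$. Summing over $0\leq j<J$ and using \eqref{eq:sumV},
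\begin{equation}\label{eq:E0upper}
E_0\leq4\alpha^2Nr+48\alpha^2N\bigl(2r(J+3)+J\bigr)\leq436\,\alpha^2NrJ.
\end{equation}

\textbf{Step 4: The first pair is long.}
Under $\pi_1$, the coordinates of $u$ are odd independently with probability $(1-e^{-2})/2>0.43$. By Hoeffding's inequality, fewer than $N/4$ of them are odd with probability at most $e^{-N/16}$. Also $\|u\|>2N$ with probability at most $e^{-N/3}$. The density of $(X_0,U_0)$ is at most $e^{2r}$, and $N\geq64r$. So the probability that $U_0$ falls in one of these two events is at most $2e^{2r-N/16}\leq2e^{-2}<1/2$.

The distance from $X_0$ to $X_0\oplus U_0$ is the number of odd coordinates of $U_0$. Hence \eqref{eq:f} gives $E_0\geq N^2/32$. Comparing with \eqref{eq:E0upper}, we conclude that
\[
\alpha^2\geq\frac{k}{32\cdot436\,\lceil\log k\rceil}.\qedhere
\]
\end{proof}

\section{\textbf{Upper bound for BMW type (via descent through faces)}}\label{sec:bmw}

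Both BMW type $p$ and Enflo type $p$ with constant $T$ imply that every $g:Q_m\to M$ satisfies
\begin{equation}\label{eq:weaktype}
\min_\omega d(g(\omega),g(\bar\omega))\leq Tm^{1/p}\max_{\omega,i}d(g(\omega),g(\omega\oplus e_i)).
\end{equation}
We use nothing else about $M$. Each use of \eqref{eq:weaktype} loses a factor $T$, so we divide the scale by a large number $m$ at each step.

As in \cite{KK}, we obtain cubes in $\D$ by rounding block cubes, using concentration of measure. There are two differences. First, we round inside smaller and smaller faces, so the rounding error decreases along with the scale. Second, we measure the error in the target space. In a face of dimension $n$ where $\D$ has density $e^{-\ell}$, this error is about $\alpha\sqrt{n\ell}$. For $p\leq2$ it decreases no faster than the main term, which scales as $n^{1/p}$, and so it only becomes significant at the end of the descent.

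Fix $f:\D\to M$ satisfying \eqref{eq:f}. For $x,y\in Q_N$ define
\[
F(x,y):=\min_{a,b\in\D}\Bigl(d(f(a),f(b))+\alpha\|x-a\|+\alpha\|y-b\|\Bigr).
\]
This function is $\alpha$-Lipschitz in each variable. By \eqref{eq:f} and the triangle inequality, $F(x,y)\geq\|x-y\|$ for all $x,y$, and $F(a,b)=d(f(a),f(b))$ for $a,b\in\D$.

A \textbf{face} $\Fcal$ with free set $S$ is obtained by fixing all coordinates outside $S$, and its dimension is $|S|$. Its \textbf{mean diagonal} is
\[
\Lambda(\Fcal):=\E_{x\in\Fcal}\,F(x,x\oplus\one_S).
\]
We always have $\Lambda(\Fcal)\geq|S|$. If $\Fcal$ meets $\D$, then taking $a=b\in\D\cap\Fcal$ in the definition of $F$ gives $\Lambda(\Fcal)\leq\alpha|S|$.

\begin{lemma}[The inductive step]\label{lem:descent}
Let $\ell\geq m\geq2$ be integers, and let $\Fcal$ be a face whose dimension $n$ is a positive multiple of $m$.
\\\textbf{If} $\D$ has relative density $\delta\geq e^{-\ell}$ in $\Fcal$,
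\\\textbf{then} there is a face $\Fcal'\subset\Fcal$ of dimension $n/m$, in which $\D$ has relative density at least $\delta/2$, such that
\[
\Lambda(\Fcal)\leq Tm^{1/p}\bigl(\Lambda(\Fcal')+14\alpha\sqrt{n\ell}\bigr).
\]
\end{lemma}

\begin{proof}
Put $h=\sqrt{n\ell}$, so that the bound in Fact~\ref{fact:conc} is $e^{-2\ell}$. Partition the free set $S$ into sets $S_1,\dots,S_m$ of size $n/m$. Let $\lambda_i=\E_{x\in\Fcal}F(x,x\oplus\one_{S_i})$, and order the blocks so that $\lambda_1$ is the largest.

\textbf{Step 1: A typical block cube.}
On $\Fcal$, the distance to $\D$ is $1$-Lipschitz and vanishes on a set of relative density greater than $e^{-2\ell}$. By Fact~\ref{fact:conc}, its mean is less than $h$. The functions $x\mapsto F(x,x\oplus\one_S)$ and $x\mapsto F(x,x\oplus\one_{S_i})$ are $2\alpha$-Lipschitz. So for uniform $x\in\Fcal$, each of the following $m+2$ conditions fails with probability at most $e^{-2\ell}$:
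\[
\operatorname{dist}(x,\D)\leq2h,\qquad F(x,x\oplus\one_S)\geq\Lambda(\Fcal)-2\alpha h,\qquad F(x,x\oplus\one_{S_i})\leq\lambda_1+2\alpha h\quad(1\leq i\leq m).
\]
For each $\omega\in Q_m$, the point $x_\omega=x\oplus\sum_i\omega_i\one_{S_i}$ is uniform in $\Fcal$. Since $2^m(m+2)e^{-2\ell}<1$, we can fix $x$ so that every $x_\omega$ satisfies all the conditions.

\textbf{Step 2: Rounding.}
Choose $y_\omega\in\D$ within distance $2h$ of $x_\omega$, and put $g(\omega)=f(y_\omega)$. Replacing two points $x_\omega,x_{\omega'}$ by $y_\omega,y_{\omega'}$ changes $F$ by at most $4\alpha h$. So every diagonal of $g$ has length at least $\Lambda(\Fcal)-6\alpha h$, and every edge has length at most $\lambda_1+6\alpha h$. By \eqref{eq:weaktype} and $T\geq1$,
\[
\Lambda(\Fcal)\leq Tm^{1/p}(\lambda_1+12\alpha h).
\]

\textbf{Step 3: Choosing the face.}
Split $\Fcal$ into faces $\Fcal_z$ with free set $S_1$, indexed by $z\in\{0,1\}^{S\setminus S_1}$. The function $z\mapsto\Lambda(\Fcal_z)$ is $2\alpha$-Lipschitz with mean $\lambda_1$. Hence $\Lambda(\Fcal_z)\geq\lambda_1-2\alpha h$ for all but a fraction $e^{-2\ell}$ of the $z$. By averaging, $\D$ has relative density at least $\delta/2$ in $\Fcal_z$ for a fraction at least $\delta/2>e^{-2\ell}$ of the $z$. Take $\Fcal'=\Fcal_z$ for a $z$ with both properties.
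\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bmw}]
Put $r=N/k\geq1$, $m=\lceil e^{\sqrt{\ln k}}\rceil$ and $\ell=2m\lceil r\rceil\leq4mr$. Let $J$ be the largest integer with $\ell m^J\leq N$. Then
\[
m^J>\frac k{4m^2}\qquad\text{and}\qquad J\leq\sqrt{\ln k}\leq m.
\]
Since $m\leq2e^{\sqrt{\ln k}}$ and $e^3<21$, it suffices to prove
\begin{equation}\label{eq:bmwgoal}
k^{1-1/p}\leq30\,m^3\,T^{\sqrt{\ln k}}\,\alpha.
\end{equation}
If $J\leq0$, then $k^{1-1/p}\leq\sqrt k<2m$ and \eqref{eq:bmwgoal} holds. So let $J\geq1$.

By averaging, there is a face $\Fcal_0$ of dimension $\ell m^J$ in which $\D$ has relative density at least $e^{-r}$. Since $e^{-r}2^{-J}\geq e^{-\ell}$, we can apply Lemma~\ref{lem:descent} $J$ times. This gives faces $\Fcal_0\supset\dots\supset\Fcal_J$, all meeting $\D$, where $\Fcal_j$ has dimension $\ell m^{J-j}$. Using $\Lambda(\Fcal_J)\leq\alpha\ell$ and then $1/2\leq1/p$, we get
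\[
\ell m^J\leq\Lambda(\Fcal_0)\leq(Tm^{1/p})^J\alpha\ell+14\alpha\ell\sum_{j=0}^{J-1}(Tm^{1/p})^{j+1}m^{(J-j)/2}\leq15J\,T^Jm^{(J+1)/p}\,\alpha\ell.
\]
Hence $m^{J(1-1/p)}\leq15m^2T^J\alpha$. Since $k^{1-1/p}\leq2m\cdot m^{J(1-1/p)}$, inequality \eqref{eq:bmwgoal} follows.
\end{proof}

\section{\textbf{Lower bounds (via codes) and proof of the main theorem}}\label{sec:codes}

The matching examples are the Gilbert--Varshamov codes \cite{Gil}, used for this purpose in \cite{BLMN}. We include the short argument.

\begin{lemma}[Codes embed well]\label{lem:code}
For $1<p\leq2$ and $0<r\leq N$ there is a set $\D\subset Q_N$ of density at least $(r/eN)^r$ that embeds into $\ell_p^N$ with distortion at most $(N/r)^{1-1/p}$. Consequently, with $q=p/(p-1)$,
\begin{equation}\label{eq:code}
\gamma_{\ell_p^N}(N,\alpha)\leq\alpha^{-q}\log(e\alpha^q)\qquad\text{for all }\alpha\geq1.
\end{equation}
\end{lemma}

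\begin{proof}
Let $\D$ be a maximal set whose pairwise distances exceed $r$. The balls of radius $r$ around its points cover $Q_N$, and each of them has size
\[
\sum_{j\leq r}\binom Nj\leq\Bigl(\frac Nr\Bigr)^r\Bigl(1+\frac rN\Bigr)^N\leq\Bigl(\frac{eN}r\Bigr)^r.
\]
The $\ell_p$ distance between $x,y\in Q_N$ is $\|x-y\|^{1/p}$, so the identity map on $\D$ has the stated distortion. Taking $r=N/\alpha^q$ gives \eqref{eq:code}.
\end{proof}

In the other direction, Theorem~\ref{thm:markov} can be restated as follows. Let $M$ have Markov type $p$ with constant $T$, and put $\beta=(2T\alpha/c_1)^{p/(p-1)}$, where we may assume $c_1\leq1$. If $N\geq\beta$, then the theorem with $r=N/\beta$ shows that every set of density at least $(e\beta)^{-N/\beta}$ has $c_M(\D)\geq2\alpha$. Thus
\begin{equation}\label{eq:gammaMarkov}
\gamma_M(N,\alpha)\geq\beta^{-1}\log(e\beta)\qquad\text{for all }N\geq\beta.
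\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hilbert space lies in both $\POS$ and $\CAT$, so all the upper bounds on $\gamma$ follow from \eqref{eq:code} with $p=2$. By Ohta's theorem \cite{Oht}, every space in $\POS$ has Markov type $2$ with a universal constant. So \eqref{eq:gammaMarkov} gives the first inequality in \eqref{eq:mainPOS}.

For \eqref{eq:mainCAT}, put $k=C\alpha^2\log\alpha$. If $C$ is large enough, then $c_2\sqrt{k/\ln k}>\alpha$ for all $\alpha\geq2$. For $N\geq k$, Theorem~\ref{thm:cat} shows that a set with $c_M(\D)\leq\alpha$ for some $M\in\CAT$ has density less than $e^{-N/k}$. Hence $\gamma_{\CAT}(N,\alpha)\geq1/k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:banach}]
(1) The space $L_p$ has Markov type $\min\{p,2\}$ \cite{Bal,NPSS}, and it contains $\ell_{\min\{p,2\}}$ isometrically. Apply \eqref{eq:gammaMarkov} and \eqref{eq:code}.

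(2) By the Maurey--Pisier theorem \cite{MP}, $E$ contains $\ell_p^N$ with distortion at most $2$ for every $N$. So the upper bound follows from \eqref{eq:code} with $\alpha/2$ in place of $\alpha$.

For the lower bound, choose $1<p_1<p$ with $(q+\varepsilon)(1-1/p_1)>1$. The space $E$ has Rademacher type $p_1$. By the theorem of Ivanisvili--van Handel--Volberg \cite{IvHV}, it therefore has Enflo type $p_1$. For $k=\alpha^{q+\varepsilon}$ and large $\alpha$, the lower bound in Theorem~\ref{thm:bmw} exceeds $\alpha$. Hence $\gamma_E(N,\alpha)\geq1/k$ for all $N\geq k$.
\end{proof}

\section{\textbf{Questions and directions for further study}}\label{sec:questions}

\begin{question}[The logarithm in non-positive curvature]
Is $\gamma_{\CAT}(N,\alpha)\asymp\alpha^{-2}\log\alpha$ for large $N$? A negative answer would give subsets of the cube that embed into $\CAT$ spaces asymptotically better than any set of the same size embeds into Hilbert space. We do not even know whether $\gamma_{\CAT}(N,\alpha)\gtrsim\alpha^{-2}$. Our proof misses this bound because the term $\KL(X\,\|\,\mu)$ in Lemma~\ref{lem:split} is paid at every scale.
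\end{question}

\begin{question}[Rademacher type]
Does Theorem~\ref{thm:markov} hold for Banach spaces with Rademacher type $p$ in place of Markov type $p$?
\end{question}

\begin{question}[Are cubes the obstruction?]
Let $N$ be large in terms of $k$. Must a subset of $Q_N$ of density $e^{-N/k}$ contain a copy of a Hamming cube of dimension $k^{1-o(1)}$ with bounded distortion? Dimension $\Omega(\sqrt k)$ is guaranteed by \cite{KK}. Theorem~\ref{thm:bmw} gives the distortion that the larger cube would force, but its proof does not produce such a cube.
\end{question}

\end{document}
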